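\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The second term for Besicovitch sets]{New bounds for the second term in the size of finite field Besicovitch sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field with $q$ elements, and let $P\subseteq F^4$ contain a line in every direction. Bukh and Chao proved a lower bound for $|P|$ of the form $\frac18q^4+\frac3{16}q^3+O(q^2)$, whose leading term is optimal. We prove that $|P|\ge\frac18q^4+0.26q^3$, and improve their bound in every dimension and over every finite field. In characteristic two we also construct smaller examples than were known, of size $\frac18q^4+\frac12q^3+\frac38q^2$ in $F^4$. For even $q$ this determines the coefficient of $q^{n-1}$ in the minimal size to within a factor of two, in each dimension $n\geq 3$.
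\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite field with $q$ elements, $n\ge2$, and $d:=n-1$. A set $P\subseteq F^n$ is a \emph{Besicovitch set} if each direction is the direction of some line contained in $P$. Wolff \cite{wolff} asked how small such a set can be, and showed that $|P|\ge c_nq^{(n+2)/2}$. For $n=4$, Tao \cite{tao} raised the exponent from $3$ to $3+\frac1{16}-\varepsilon$ in odd characteristic. Dvir \cite{dvir} then proved that $|P|\ge q^n/n!$, which settles the exponent. The constant was improved in \cite{ss}, \cite{dkss}, and the best possible one was found by Bukh and Chao. Their argument uses only some of the directions.

\begin{definition}
A line in $F^n$ is \emph{horizontal} if $x_n$ is constant on it. A set is \emph{almost Besicovitch} if it contains a line in each of the $q^d$ non-horizontal directions.
\end{definition}

\begin{theorem}[\cite{bc}]\label{bc-thm}
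If $P\subseteq F^n$ is almost Besicovitch, then $|P|\ge(2-1/q)^{-d}q^n$.
\end{theorem}

What remains, for fixed $n$ and large $q$, is the next term; this question is raised in \cite[Section 4]{bc}. Define $g(P)$ by
$$|P|=2^{-d}\bigl(q^n+g(P)\,q^{n-1}\bigr).$$
In the plane the minimal size is known exactly \cite{bm}. For $n\ge3$ the best lower bound we are aware of, even for Besicovitch sets, is Theorem \ref{bc-thm}, which corresponds to $g=\frac{n-1}2+O_n(1/q)$. On the other side, there are Besicovitch sets with $g=n+1-2^{2-n}+O_n(1/q)$ for odd $q$ \cite{bc}, and with $g=2^{n-1}-1$ for even $q$ \cite{ss}.\footnote{See \cite{ggtw} for computer-assisted refinements in low dimensions, and \cite{klss}, \cite{kmw} for constructions designed for $n$ large compared with $q$.} When $n=4$ these three values are $\frac32$, $\frac{19}4$ and $7$.

We begin with an example which improves on both constructions when $n\ge4$.

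\begin{proposition}\label{example}
If $q$ is even and $q\ge n$, then $F^n$ contains a Besicovitch set with exactly
$$2^{-n}\sum_{k=0}^n\binom nk q^{\max(k,n-k)}$$
points. For $n\ge3$ this set has $g=n+O_n(1/q)$.
\end{proposition}

Our main result is a lower bound. Put
$$\kappa=\kappa_n:=\frac1{d\,(2^d-1)\bigl(2-(2^d-1)^{1/d}\bigr)}.$$
We shall check that $\frac12<\kappa\le1$. For instance $\kappa_2=1$, $\kappa_3=0.622\ldots$ and $\kappa_4=0.546\ldots$.

\begin{theorem}\label{main}
Every Besicovitch set $P\subseteq F^n$ satisfies
\begin{equation}\label{main1}
g(P)\ge1+(n-2)\kappa
\end{equation}
and
\begin{equation}\label{main2}
|P|\ge\frac{q^n}{(2-1/q)^d}+\frac{(q^d-1)(1-1/q)^d}{(2-1/q)^n}.
\end{equation}
Every almost Besicovitch set $P\subseteq F^n$ satisfies
\begin{equation}\label{main3}
g(P)\ge(n-1)\kappa.
\end{equation}
In particular, a Besicovitch set in $F^4$ has at least $\frac18q^4+0.26q^3$ points.
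\end{theorem}

For $n\ge3$ the bound \eqref{main1} exceeds $n/2$, so it is within a factor of two of Proposition \ref{example}. The bound \eqref{main2} is weaker for large $q$, but it is strictly stronger than Theorem \ref{bc-thm} for every $q$ and $n$. By \eqref{main3}, the second term in Theorem \ref{bc-thm} is not sharp for almost Besicovitch sets either.

The smallest known almost Besicovitch sets have $g=n-1+O_n(1/q)$. We are not able to show that this is optimal, but we can say exactly which points stand in the way. Recall that a \emph{joint} of a family of lines is a point such that the lines of the family through it do not lie in a hyperplane.

\begin{theorem}\label{joints}
Let $n\ge3$, let $L$ consist of one line in each non-horizontal direction, and let $P$ contain these lines. Let $m(p)$ be the number of lines of $L$ through $p$, and let $J$ be the set of joints with $m(p)<2^d$. Then
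\begin{equation}\label{joint-bound}
g(P)\ge n-1-q^{-d}\sum_{p\in J}\bigl(2^d-m(p)\bigr).
\end{equation}
For every even $q\ge d$ there is an example in which $J$ is empty and equality holds.
\end{theorem}

The proofs combine two existing ideas. From Bukh and Chao we take the use of high-order vanishing along the lines themselves. From Koll\'ar \cite{kollar} (see also \cite{hablicsek}) we take the idea of bounding incidences by the arithmetic genus of a union of lines. We apply the second idea to thickened lines, in a form that needs only linear algebra. The gain over Theorem \ref{bc-thm} then has two sources: an interpolation lemma that includes the horizontal lines cheaply, and the fact that $m(p)$ is an integer.

Section \ref{notation-sec} fixes notation, and Section \ref{example-sec} proves Proposition \ref{example}. In Section \ref{algebra-sec} we introduce the defect of a family of lines, which plays the part of the genus. After an informal computation in Section \ref{heuristic-sec}, we estimate the defect in Section \ref{defect-sec} and prove Theorems \ref{main} and \ref{joints} in Section \ref{proof-sec}. Section \ref{remarks-sec} describes what is left open.

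\section{Notation}\label{notation-sec}

The letter $L$ always denotes a set of lines in $F^n$ with distinct directions. We write $L_p$ for the set of lines of $L$ through $p$. The translate of a line $l$ through the origin is $l^0$, and $L^0:=\{l^0:l\in L\}$. There are $h:=(q^d-1)/(q-1)$ horizontal directions.

Let $S:=F[x_1,\dots,x_n]$; its elements are formal polynomials, not functions. \emph{Coordinates adapted to $l$} are affine coordinates $y_1,\dots,y_d,s$ on $F^n$ in which $l=\{y=0\}$. If $0\in l$ we take them to be linear forms. We put $I_l:=(y_1,\dots,y_d)\subset S$. For $r\ge1$ the quotient $S/I_l^r$ has the basis
\begin{equation}\label{basis}
y^\alpha s^j\qquad(\alpha\in\mathbb Z_{\ge0}^d,\ |\alpha|<r,\ j\ge0).
\end{equation}
We will need the elementary estimates
\begin{equation}\label{sums}
\sum_{|\alpha|<r}1=\frac{r^d}{d!}+O(r^{d-1}),\qquad
\sum_{|\alpha|<r}|\alpha|=\frac{d\,r^n}{n!}+O(r^d).
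\end{equation}
In Sections \ref{defect-sec} and \ref{proof-sec} a parameter $R$ tends to infinity, and implied constants may depend on everything except $R$.

\section{The example}\label{example-sec}

Here we prove Proposition \ref{example}. Let $q$ be even and let $\Tr:F\to\mathbb F_2$ be the trace. We start from the classical planar Besicovitch set
$$P_0:=\{(x,y)\in F^2:\Tr(xy)=0\}.$$
For each $(a,b)\ne(0,0)$ it contains the line $bx+ay=\sqrt{ab}$. Indeed, if $ab=0$ this line is a coordinate axis. Otherwise its points satisfy $xy=z+z^2$ with $z:=x\sqrt{b/a}$, and $\Tr(z+z^2)=0$.

Choose distinct $t_1,\dots,t_n\in F$, and let $A$ be the $n\times n$ matrix with $A_{ii}=0$ and $A_{ij}=1/(t_i+t_j)$ for $i\ne j$. Since $A$ is symmetric with zero diagonal, $z\cdot Az=0$ for all $z\in F^n$. Define
$$P:=\{x\in F^n:(x_i,(Ax)_i)\in P_0\text{ for }i=1,\dots,n\}.$$

Let $v\in F^n$ be non-zero. For each $i$ choose $(a_i,b_i)\ne(0,0)$ such that $(v_i,(Av)_i)$ is a multiple of $(a_i,b_i)$, and consider the linear system
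\begin{equation}\label{system}
b_ix_i+a_i(Ax)_i=\sqrt{a_ib_i}\qquad(i=1,\dots,n).
\end{equation}
Every solution lies in $P$, and the set of solutions is invariant under adding multiples of $v$. So $P$ contains a line in direction $v$ provided \eqref{system} is consistent. Suppose that the combination of the left-hand sides with coefficients $c_i$ vanishes identically. Setting $z_i:=c_ia_i$, this says that $c_ib_i=(Az)_i$ for all $i$. Hence
$$\Bigl(\sum_ic_i\sqrt{a_ib_i}\Bigr)^2=\sum_ic_i^2a_ib_i=z\cdot Az=0,$$
so the same combination of the right-hand sides vanishes. Thus \eqref{system} is consistent, and $P$ is a Besicovitch set.

To count $P$, expand the $n$ trace conditions in characters. For $E\subseteq\{1,\dots,n\}$, the terms of $\sum_{i\in E}x_i(Ax)_i$ with both indices in $E$ cancel in pairs. Therefore
$$|P|=2^{-n}\sum_E\sum_{x\in F^n}(-1)^{\Tr\left(\sum_{i\in E,\,j\notin E}A_{ij}x_ix_j\right)}.$$
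Summing first over the $x_i$ with $i\in E$ shows that the inner sum is $q^{n-\rho}$, where $\rho$ is the rank of $(A_{ij})_{i\in E,\,j\notin E}$. This is a Cauchy matrix, so $\rho=\min(|E|,n-|E|)$. Proposition \ref{example} follows.

\section{Some commutative algebra}\label{algebra-sec}

Suppose that each $l\in L$ is given an integer \emph{thickness} $r_l\ge1$. The families $L_p$ and $L^0$ inherit these thicknesses.

\begin{definition}
Let $M(L):=\bigoplus_{l\in L}S/I_l^{r_l}$, and let $\Phi_L:S\to M(L)$ be the map which reduces a polynomial modulo each $I_l^{r_l}$. Let $Q(L)$ be the $S$-module $M(L)/\Phi_L(S)$. The \emph{defect} of $L$ is $\delta(L):=\dim_FQ(L)$.
\end{definition}

Thus $\delta(L)$ counts the linear conditions that jets along the separate lines must satisfy in order to come from a single polynomial. If all the lines pass through the origin, then $\Phi_L$ is a map of graded modules.

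The first lemma is a form of Castelnuovo's bound for the genus of a curve in terms of a hyperplane section. A similar degeneration to the origin was applied to Furstenberg sets in \cite{ee}.

\begin{lemma}\label{cone}
We have $\delta(L)\le\delta(L^0)$.
\end{lemma}

\begin{proof}
Let $M_{\le k}\subseteq M(L)$ be the span of the basis elements \eqref{basis} with $|\alpha|+j\le k$, over all $l\in L$. The linear parts of coordinates adapted to $l$ are adapted to $l^0$. This identifies $M_{\le k}/M_{\le k-1}$ with the degree $k$ part of $M(L^0)$. If $f\in S$ is homogeneous of degree $k$, then $\Phi_L(f)\in M_{\le k}$, and its class is identified with $\Phi_{L^0}(f)$.

Let $Q_{\le k}$ be the image of $M_{\le k}$ in $Q(L)$. It follows that $Q_{\le k}/Q_{\le k-1}$ is a quotient of the degree $k$ part of $Q(L^0)$. Now sum the dimensions over $k\ge0$.
\end{proof}

\begin{lemma}\label{localise}
We have $\sum_{p\in F^n}\delta(L_p)\le\delta(L)$.
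\end{lemma}

\begin{proof}
We may assume that $\delta(L)$ is finite. The projection $M(L)\to M(L_p)$ induces a surjection of $S$-modules $Q(L)\to Q(L_p)$. So $Q(L_p)$ is finite-dimensional. It is also graded, if we take $p$ as the origin, so it is annihilated by a power of the maximal ideal of $p$. By the Chinese remainder theorem there is, for each $p$, a polynomial which acts as the identity on $Q(L_p)$ and as zero on $Q(L_{p'})$ for all $p'\ne p$. Hence $Q(L)\to\bigoplus_pQ(L_p)$ is surjective.
\end{proof}

\section{A heuristic for Theorem \ref{main}}\label{heuristic-sec}

This section is motivation only, and is not used later.

Give all the lines the same large thickness. A dimension count suggests that $m$ well-spread concurrent lines have defect proportional to $m(m^{1/d}-1)$. Suppose that there are $N$ lines in all, and that each point of $P$ lies on $m$ of them, so that $|P|=Nq/m$. Lemmas \ref{cone} and \ref{localise} then suggest
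$$q\,(m^{1/d}-1)\le N^{1/d}-1.$$
Taking $N=q^d$ gives $m\le(2-1/q)^d$, which is Theorem \ref{bc-thm}. Including the horizontal lines multiplies $N$ by about $1+\frac1q$, but multiplies the bound for $m$ only by about $1+\frac1{2q}$. This adds $\frac12$ to $g(P)$. Finally, for $n\geq 3$ the resulting value of $m$ is slightly less than $2^d$. It is not an integer, so the multiplicities cannot all be equal, and convexity gives a further gain.

\section{Estimates for concurrent lines}\label{defect-sec}

Let each $l\in L$ have a real weight $0<w_l\le1$. For a positive integer $R$ we use the thicknesses
$$r_l:=\lceil w_l^{1/d}R\rceil\le R.$$

\begin{lemma}[Lower bound]\label{lower}
Suppose that the lines of $L$ have a common point, and let $m:=\sum_lw_l$. Then
$$\delta(L)\ge\frac{dR^n}{n!}\Bigl(m^{n/d}-\sum_lw_l^{n/d}\Bigr)-O(R^d).$$
\end{lemma}

\begin{proof}
Take the common point as the origin, and let $K:=\lceil m^{1/d}R\rceil$, so that $K\ge r_l$ for all $l$. Comparing the parts of $M(L)$ and $S$ of degree less than $K$ gives
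$$\delta(L)\ge\sum_l\sum_{|\alpha|<r_l}(K-|\alpha|)-\binom{K+d}n.$$
By \eqref{sums} the right-hand side is
$\frac{R^n}{n!}\bigl(nm^{n/d}-d\sum_lw_l^{n/d}-m^{n/d}\bigr)+O(R^d)$.
\end{proof}

\begin{corollary}\label{flat}
Let $n\ge3$. If $L$ consists of $m$ concurrent lines of weight $1$ which lie in a hyperplane, then
$$\delta(L)\ge\frac{(d-1)R^n}{n!}\bigl(m^{d/(d-1)}-m\bigr)-O(R^d).$$
\end{corollary}

\begin{proof}
We may take the hyperplane to be $x_1=0$. Let $S':=F[x_2,\dots,x_n]$, and let $I_l'\subset S'$ be the ideal of $l$ in this hyperplane. Then
$$S/I_l^R=\bigoplus_{j=0}^{R-1}x_1^j\,S'/(I_l')^{R-j},$$
and $\Phi_L$ respects the decomposition by powers of $x_1$. So $\delta(L)$ is the sum over $1\le r\le R$ of the defect of $L$ in $F^{n-1}$ with all thicknesses equal to $r$. By Lemma \ref{lower} in dimension $n-1$, that defect is at least $\frac{(d-1)r^d}{d!}(m^{d/(d-1)}-m)-O(r^{d-1})$. Summing over $r$ gives the claim.
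\end{proof}

Now write $L=L'\cup L''$, where $L'$ consists of the non-horizontal lines and $L''$ of the horizontal ones.

\begin{lemma}[Upper bound]\label{upper}
Suppose that the lines of $L$ pass through the origin, and that $q^{d-1}$ divides $R$. Then
$$\delta(L)\le\frac{dR^n}{n!}\Bigl((q-1)\sum_{l\in L'}w_l^{n/d}+\frac{nq}d\sum_{l\in L''}w_l\Bigr)+O(R^d).$$
\end{lemma}

\begin{proof}
For $l\in L'$ with direction $(b,1)$ we use the adapted coordinates $y_i=x_i-b_ix_n$ and $s=x_n$. For $l\in L''$ we use any adapted coordinates. Let $e(l,\alpha,j)$ be the basis element $y^\alpha s^j$ of the summand of $M(L)$ belonging to $l$. List the pairs $(l,\alpha)$ with $|\alpha|<r_l$ as follows: first those with $l\in L'$, in order of increasing $|\alpha|$, and then those with $l\in L''$, again in order of increasing $|\alpha|$. Put
$$D(l,\alpha):=\begin{cases}(q-1)(|\alpha|+d)&\text{if }l\in L',\\ qR&\text{if }l\in L''.\end{cases}$$
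We claim that for each pair $(l,\alpha)$ and each $j\ge0$ there is $f\in S$ with
\begin{equation}\label{triangular}
\Phi_L(f)=\pm e\bigl(l,\alpha,D(l,\alpha)+j\bigr)+(\text{terms belonging to later pairs}).
\end{equation}

\textbf{Case 1: $l\in L'$.} In the coordinates of $l$, let
$$G_i:=y_i^q-y_is^{q-1},\qquad E:=\prod_{i=1}^d(s^{q-1}-y_i^{q-1}),\qquad f:=s^jE\prod_{i=1}^dG_i^{\alpha_i}.$$
Since $b_i^q=b_i$, we have $G_i=x_i^q-x_ix_n^{q-1}$. So $G_i$ does not depend on $l$, and it lies in $I_{l'}$ for every $l'\in L'$. If $l'\in L'$ has direction $(b',1)$ with $b'\ne b$, then $y_i\equiv(b_i'-b_i)s$ modulo $I_{l'}$, so $E\in I_{l'}$. Hence $f\in I_{l'}^{|\alpha|+1}$. On $l$ itself we have
$$f\equiv(-1)^{|\alpha|}y^\alpha s^{D(l,\alpha)+j}\pmod{I_l^{|\alpha|+1}}.$$
All pairs with a horizontal line come later in the list, so \eqref{triangular} holds.

\textbf{Case 2: $l\in L''$.} In the coordinates of $l$, let
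$$U:=\prod_{c\in F^d}(s+c\cdot y),\qquad f:=y^\alpha s^j\,U^{R/q^{d-1}}.$$
Let $l'\ne l$ be another line of $L$, spanned by $v$. Then $y(v)\ne0$, so exactly $q^{d-1}$ of the factors of $U$ vanish on $l'$. Hence $f\in I_{l'}^R\subseteq I_{l'}^{r_{l'}}$. On the other hand $U\equiv s^{q^d}$ modulo $I_l$, so $f\equiv y^\alpha s^{qR+j}$ modulo $I_l^{|\alpha|+1}$. This proves \eqref{triangular}.

By downward induction along the list, \eqref{triangular} shows that $Q(L)$ is spanned by the $e(l,\alpha,j)$ with $j<D(l,\alpha)$. Thus $\delta(L)\le\sum_{(l,\alpha)}D(l,\alpha)$, and the lemma follows from \eqref{sums}.
\end{proof}

Combining these bounds gives an estimate for lines that need not be concurrent.\footnote{With a larger constant this is the Kakeya maximal inequality of \cite{eot}. Dhar \cite{dhar} obtained an almost sharp constant in that inequality, and remarked that the method of \cite{bc} removes the remaining factor of two. For us it is the lower-order terms that matter.}

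\begin{proposition}\label{moment}
For any $L$ and any weights $0<w_l\le1$, the function $m(p):=\sum_{l\in L_p}w_l$ satisfies
$$\sum_{p\in F^n}m(p)^{n/d}\le(2q-1)\sum_{l\in L'}w_l^{n/d}+q\sum_{l\in L''}\Bigl(\frac ndw_l+w_l^{n/d}\Bigr).$$
\end{proposition}

\begin{proof}
Lemmas \ref{cone} and \ref{localise} give $\sum_p\delta(L_p)\le\delta(L^0)$. Apply Lemma \ref{lower} on the left and Lemma \ref{upper} on the right, divide by $dR^n/n!$, and let $R\to\infty$ through multiples of $q^{d-1}$. Since each line has $q$ points, we obtain
$$\sum_pm(p)^{n/d}-q\sum_{l\in L}w_l^{n/d}\le(q-1)\sum_{l\in L'}w_l^{n/d}+\frac{nq}d\sum_{l\in L''}w_l,$$
which rearranges to the claim.
\end{proof}

\section{Counting the points}\label{proof-sec}

We use two linear lower bounds for the strictly convex function $m\mapsto m^{n/d}$. Its tangent at $u^d$ gives
\begin{equation}\label{tangent}
d\,m^{n/d}\ge num-u^n\qquad(m,u\ge0).
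\end{equation}
Its chord between $2^d-1$ and $2^d$ has slope
$$2^{d+1}-(2^d-1)^{n/d}=2+\frac1{d\kappa}.$$
No integer lies strictly between these two endpoints, so
\begin{equation}\label{chord}
m^{n/d}\ge2m-\frac{2^d-m}{d\kappa}\qquad(m=0,1,2,\dots).
\end{equation}
The slope of the chord is less than the slope $2+\frac2d$ of the tangent at $2^d$, whence $\kappa>\frac12$. Concavity of $m\mapsto m^{1/d}$ gives $2-(2^d-1)^{1/d}\ge2^{1-d}/d$, whence $\kappa\le1$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a Besicovitch set, and let $L$ consist of one line in $P$ in each direction. First give every line weight $1$, so that $\sum_pm(p)=q^n+qh$. Proposition \ref{moment} says that
$$\sum_pm(p)^{n/d}\le2(q^n+qh)-q^d+\frac{qh}d.$$
Summing \eqref{chord} over $p\in P$ gives
$$\sum_pm(p)^{n/d}\ge2(q^n+qh)-\frac{2^d|P|-q^n-qh}{d\kappa}.$$
Therefore
\begin{equation}\label{combined}
2^d|P|\ge q^n+\kappa d\,q^d+(1-\kappa)qh.
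\end{equation}
Since $\kappa\le1$ and $qh\ge q^d$, this implies \eqref{main1}. If $P$ is only almost Besicovitch, we omit the horizontal lines. The same computation then gives \eqref{combined} with $h$ replaced by $0$, which is \eqref{main3}.

For \eqref{main2}, give the non-horizontal lines weight $1$ and the horizontal lines weight $w:=(1-1/q)^d$, so that $qw^{n/d}=(q-1)w$. Sum \eqref{tangent} over $p\in P$ with $u:=2-1/q$, and apply Proposition \ref{moment}:
\begin{align*}
u^n|P|&\ge n(2q-1)(q^d+hw)-d(2q-1)q^d-hw\bigl(nq+d(q-1)\bigr)\\
&=(2q-1)q^d+(q-1)hw\\
&=uq^n+(q^d-1)w.
\end{align*}
This is \eqref{main2}.

Finally, $7^{1/3}>1.912$ gives $\kappa_4>1/(21\cdot0.088)>0.54$. So for $n=4$ the bound \eqref{main1} gives $g(P)>2.08=8\cdot0.26$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{joints}]
Give every line weight $1$, and put
$$\theta(p):=\liminf_{R\to\infty}\frac{n!\,\delta(L_p)}{R^n}.$$
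Lemmas \ref{cone}, \ref{localise} and \ref{upper} give
\begin{equation}\label{theta}
\sum_{p\in P}\theta(p)\le d(q-1)q^d.
\end{equation}
Fix $p\in P$ and write $m=m(p)$. By Lemma \ref{lower} and \eqref{tangent} with $u=2$,
\begin{equation}\label{theta1}
\theta(p)\ge d(m^{n/d}-m)\ge(nm-2^d)-(2^d-m).
\end{equation}
We claim that
\begin{equation}\label{theta2}
\theta(p)\ge nm-2^d\qquad\text{if }p\notin J.
\end{equation}
This is trivial if $m=0$, and follows from \eqref{theta1} if $m\ge2^d$. In the remaining case $p$ is not a joint, so Corollary \ref{flat} applies. Writing $m=2^{d-1}z$, we get
$$\frac{\theta(p)}m\ge(d-1)\bigl(2z^{1/(d-1)}-1\bigr)\ge d-1+2\log z\ge d+1-\frac2z=n-\frac{2^d}m,$$
which is \eqref{theta2}. Now insert \eqref{theta1} for $p\in J$ and \eqref{theta2} for $p\notin J$ into \eqref{theta}. Since $\sum_pm(p)=q^n$, the result is
$$nq^n-2^d|P|-\sum_{p\in J}\bigl(2^d-m(p)\bigr)\le dq^n-dq^d,$$
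which is \eqref{joint-bound}.

For the case of equality we modify the construction of \cite{ss}. Let $q\ge d$ be even, choose distinct $t_1,\dots,t_d\in F$, and let $P$ be the union over $b\in F^d$ of the lines
$$\bigl\{\bigl(b_1^2+(t+t_1)b_1,\ \dots,\ b_d^2+(t+t_d)b_d,\ t\bigr):t\in F\bigr\}.$$
The map $b_i\mapsto b_i^2+(t+t_i)b_i$ is a bijection if $t=t_i$, and is two-to-one otherwise. Hence $|P|=(q+d)(q/2)^d$, that is, $g(P)=n-1$. A point of $P$ lies on $2^d$ of the lines unless its last coordinate is some $t_i$. In that case the lines through it have the same $b_i$, so they lie in a hyperplane. Thus $J$ is empty.
\end{proof}

\section{Remarks}\label{remarks-sec}

We have not determined the second term exactly in any dimension $n\ge3$. For Besicovitch sets in $F^4$, the least value of $g$ now lies between $2.09$ and $4+o(1)$ for even $q$, and between $2.09$ and $\frac{19}4+o(1)$ for odd $q$. We do not know whether Proposition \ref{example} is optimal, or whether it has an analogue in odd characteristic.

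For almost Besicovitch sets we expect the answer to be $g=n-1+o(1)$, which would close the gap pointed out in \cite{bc}. Theorem \ref{joints} gives this lower bound whenever the number of joints on fewer than $2^d$ lines is $o(q^d)$. The configurations that we cannot exclude have about $q^d$ such joints. The worst case for \eqref{chord} is that each of them lies on exactly $2^d-1$ lines.

\end{document}
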